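# Lattice Initial Segments of the Tukey Types of Ultrafilters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming $\mathfrak p=\mathfrak c$, which follows from the Continuum Hypothesis, we show that every finite lattice is isomorphic to the order of the Tukey types of all nonprincipal ultrafilters below some rapid P-point. It follows that the finite principal initial segments consisting of types of rapid P-points are exactly the finite lattices. Within the Tukey types of P-points we also obtain every countable, bounded, locally finite lattice with the descending chain condition.

## 1 Introduction

### 1.1 Intuitive presentation of results

An ultrafilter $\mathcal V$ is Tukey reducible to an ultrafilter $\mathcal U$ if some map turns every base of $\mathcal U$ into a base of $\mathcal V$. Informally, $\mathcal U$ is then at least as hard to generate as $\mathcal V$. The classes under mutual reducibility are the Tukey types. The types of the nonprincipal ultrafilters reducible to $\mathcal U$ form a partial order, the *initial Tukey structure* of $\mathcal U$.

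A basic problem is to determine which partial orders arise in this way. It is not enough to embed a given order into the Tukey types, because every ultrafilter below $\mathcal U$ has to be accounted for. We prove that every finite lattice arises. For finite structures made of types of rapid P-points, being a lattice is the only restriction.

### 1.2 Technical presentation of results

Todorcevic showed that the initial Tukey structure of a selective ultrafilter has one element [13]. Dobrinen and Todorcevic obtained descending chains, including all finite chains [6], and Dobrinen, Mijares and Trujillo obtained the finite Boolean algebras [4]. See [3, 4] for the classification problem. Much larger orders embed into the Tukey types of P-points [12], but those embeddings do not control the initial segment. To my knowledge, no nondistributive lattice was known to be an initial Tukey structure.

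Theorem 4.4 realizes every finite lattice under $\mathfrak p=\mathfrak c$, and Proposition 4.5 gives the converse for types of rapid P-points. Some hypothesis is needed, since P-points need not exist [14]. We do not classify the finite structures that contain other types.

Our tables resemble those in Kjos-Hanssen's work on initial segments of the Turing degrees [9]. There, following Pudlák [11], a lattice is represented by a table grown by freely attaching cells. Homogeneity of the table is witnessed by interpolation chains of unrestricted length, and tables for different finite lattices are related by recoloring along a Galois adjoint. We borrow the recoloring to handle infinite lattices. A Tukey reduction sees finite sets of rows rather than single rows, so we need homogeneity for whole ordered subtables. For this reason our cells are copies of tables instead of pentagons.

Several other ideas are borrowed. Building ultrafilters from blocks in a Ramsey class follows [4]. The passage from a cofinal map to an iterated limit is Todorcevic's [13]. The derivation of a canonical partition theorem from a Ramsey theorem goes back to [7], and Lemma 2.8 is akin to weak elimination of imaginaries under free amalgamation [2]. The discreteness argument in Lemma 4.1 is classical [1].

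### 1.3 Conventions

Ultrafilters are on countable sets and are ordered by $\supseteq$. A subfamily is therefore bounded exactly when its intersection belongs to the ultrafilter.

For directed sets, $P\le_T Q$ means that there is a *Tukey map* $P\to Q$, that is, a map under which bounded sets have bounded preimages. A monotone map $Q\to P$ with cofinal range yields one. Products are ordered coordinatewise. A product of Tukey maps is a Tukey map, and $P\times Q$ is a least upper bound of $P$ and $Q$.

The image of $\mathcal U$ under $g$ is $g(\mathcal U)=\{X\mid g^{-1}X\in\mathcal U\}$, and $g(\mathcal U)\le_T\mathcal U$. The two are isomorphic, written $\cong$, if $g$ is injective on a member of $\mathcal U$. We put
$$\lim\nolimits_{\mathcal W}\mathcal V_i=\{V\mid\{i\mid V\in\mathcal V_i\}\in\mathcal W\}.$$

A *P-point* is a nonprincipal ultrafilter that contains a pseudointersection of each of its countable subfamilies. An ultrafilter on $\omega$ is *rapid* if every function is dominated by the increasing enumeration of one of its members. The hypothesis $\mathfrak p=\mathfrak c$ says that any family of fewer than $\mathfrak c$ subsets of $\omega$, all of whose finite intersections are infinite, has an infinite pseudointersection.

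We use two facts from [5].

**(F1)** If $\mathcal U$ is a P-point on $I$ and $\mathcal V\le_T\mathcal U$ is an ultrafilter on $J$, then some continuous monotone $f:\mathcal P(I)\to\mathcal P(J)$ maps $\mathcal U$ onto a cofinal subset of $\mathcal V$ [5, Theorem 20].

**(F2)** If $\mathcal U$ is a rapid P-point then $\mathcal U^\omega\le_T\mathcal U$.

For (F2), send $\langle X_n\rangle$ to a set $X\in\mathcal U$ that, for each $n$, is contained in $X_n$ once its first $n$ elements are removed. Every $Z\subseteq X$ has the same property, so this is a Tukey map.

## 2 Lattice representations

### 2.1 Tables and cells

**Definition 2.1.** Let $K$ be a bounded lattice. A *$K$-table* is a set $A$ partitioned into finite linearly ordered *color classes* $A_a$, $a\in K$, some of which may be empty. Each $x\in A_c$ has a *projection* $x^{[a]}\in A_a$ for every $a\le c$. We require:

1. $x^{[c]}=x$, and $(x^{[a]})^{[b]}=x^{[b]}$ for $b\le a\le c$;
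2. $A_0$ has exactly one element, the *root*;
3. if $x,y\in A_{a\vee b}$, $x^{[a]}=y^{[a]}$ and $x^{[b]}=y^{[b]}$, then $x=y$.

A set $C\subseteq A$ is *closed* if it is nonempty, is closed under projections, and contains every $x\in A_{a\vee b}$ with $x^{[a]},x^{[b]}\in C$. An *embedding* is an injection with closed range that preserves colors, projections and orders. We write $\operatorname{Emb}(A,B)$ for the set of embeddings of $A$ into $B$.

The elements of color $1$ are the rows of a lattice table in the sense of [9], and their projections are the entries.

An intersection of closed sets is closed, and so is $A^{[s]}=\bigcup_{a\le s}A_a$. By (3), the projections of a single element of color $a$ form a closed set. Its isomorphism type $P_a$ depends only on $a$, so elements of color $a$ correspond to embeddings of $P_a$.

**Lemma 2.2.** *Let $B,B'$ be $K$-tables whose intersection is closed in both and inherits the same structure from both. Then $B\cup B'$, with any orders extending the given ones, is a $K$-table. A subset is closed if its intersections with $B$ and $B'$ are closed. In particular $B$ and $B'$ are closed.*

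*Proof.* Suppose that $x\in B$ and $y\in B'$ satisfy the hypothesis of (3). Their common projections lie in $B\cap B'$, so $x\in B\cap B'$, and $x=y$ by (3) in $B'$. The claim about closed sets holds because each element lies, with all its projections, in $B$ or in $B'$. ∎

We say that $B'$ has been *attached* to $B$ along $B\cap B'$. Suitable orders always exist.

**Theorem 2.3.** *Let $K$ be finite and let $A,B$ be $K$-tables. There is a $K$-table $C$ such that, for every partition of $\operatorname{Emb}(A,C)$ into two pieces, some $h\in\operatorname{Emb}(B,C)$ puts all $he$, $e\in\operatorname{Emb}(A,B)$, in one piece.*

*Proof.* We apply the following theorem of Evans, Hubička and Nešetřil [8]. If a hereditary class of finite structures with relations and partial functions is closed under free amalgamation, then the class of all linear orderings of its members has the Ramsey property. Here substructures are required to be closed under the partial functions.

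Remove the root and the orders from each table. Use a predicate for each nonzero color, a partial function for each projection, and a binary partial function sending $(x^{[a]},x^{[b]})$ to $x$ whenever $x$ has color $a\vee b$. The last is well defined by (3). The substructures are the closed sets without their roots, and Lemma 2.2 gives free amalgamation.

Order $A$ and $B$ by concatenating their color classes in a fixed order, and let $C$ be given by the quoted theorem. Restore the root of $C$ and forget comparisons between different colors. Every member of $\operatorname{Emb}(A,B)$ preserves the concatenated orders, so $C$ is as required. ∎

### 2.2 Representations of direct limits

From now on $L$ is a countable bounded lattice with the descending chain condition. We assume that $L$ is *locally finite*: every finite subset lies in a finite sublattice. The letter $K$ denotes a finite sublattice containing $0$ and $1$. A reader interested only in finite $L$ may take $K=L$ throughout.

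For $c\in L$ let $c^K$ be the least element of $K$ above $c$. This map is the Galois adjoint of the inclusion of $K$, and it preserves $0$ and $\vee$.

**Definition 2.4.** The *recoloring* of a $K$-table $A$ is the $L$-table $A^L$ given by
$$(A^L)_c=A_{c^K}\times\{c\},\qquad (x,c)^{[b]}=(x^{[b^K]},b),$$
with the inherited orders. A *table* is an $L$-table isomorphic to some $A^L$, and is then said to be *defined over $K$*. A *subtable* is a closed subset that is itself a table.

**Lemma 2.5.**

1. *Recoloring gives a bijection from $\operatorname{Emb}(A,B)$ to $\operatorname{Emb}(A^L,B^L)$.*
2. *Any finitely many tables are defined over a common $K$.*
3. *The subtables of a table satisfy the descending chain condition.*

*Proof.* (1) An embedding $h$ induces the map $(x,c)\mapsto(hx,c)$, whose range is closed because $(a\vee b)^K=a^K\vee b^K$. Conversely, an embedding of the recolorings restricts to an embedding on the colors in $K$. It is determined by this restriction, since $(x,c)=(x,c^K)^{[c]}$.

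(2) If $K\subseteq K'$ then $(c^{K'})^K=c^K$, so a table defined over $K$ is defined over $K'$. Now use local finiteness.

(3) Let the table be defined over $K$. Every element is a projection of one of the finitely many elements $w$ with color in $K$. For a subtable $C$ and such a $w$, there is a largest $r_w$ with $w^{[r_w]}\in C$, as one sees over a finite sublattice common to both tables. The tuple $\langle r_w\rangle$ determines $C$ and decreases when $C$ does. ∎

Thus Lemma 2.2 and Theorem 2.3 hold for tables and subtables. Intersections of two subtables are subtables, as are the sets $A^{[s]}$ and the copies of $P_a$. Each set $\operatorname{Emb}(A,B)$ is finite, and there are countably many tables up to isomorphism.

We write $\operatorname{col}(A)$ for the join of the colors occurring in $A$. If $A$ is defined over $K$, this is the join of those that lie in $K$.

### 2.3 Homogeneity

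**Definition 2.6.** Fix a table $A$. A *coherent relation* assigns to every table $B$ an equivalence relation $\sim$ on $\operatorname{Emb}(A,B)$, in such a way that $e\sim e'\iff he\sim he'$ for every embedding $h:B\to B'$. A subtable $C$ of $A$ is *sufficient* if any two embeddings of $A$ into a table that agree on $C$ are equivalent.

**Lemma 2.7 (Interpolation Lemma).** *If $e\sim e'$, then $C=e^{-1}(\operatorname{ran}e')$ is sufficient.*

*Proof.* Let $e,e':A\to B$, and let $f,f':A\to B'$ agree on $C$. Choose $K$ over which $A,B,B'$ are defined, and work with finite $K$-tables.

Call embeddings $u,v$ of $A$ into one table *twins* if:

- they agree on $C$, and their ranges meet exactly in $u(C)$;
- the union of their ranges is closed;
- $\max(ux,vx)<\min(uy,vy)$ whenever $x<y$ have the same color.

The union of the ranges, together with $u$ and $v$, is determined up to isomorphism by the *pattern* $\{x\notin C\mid ux<vx\}$.

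First we show that twins are equivalent. Attach to $B$ a second copy of $B$ along $\operatorname{ran}e'$. Put the copy of each $z\in B-\operatorname{ran}e'$ immediately before or immediately after $z$, and let $\bar e$ be the copy of $e$. Then $e\sim e'\sim\bar e$, and by Lemma 2.2 the embeddings $e,\bar e$ are twins. The choices of "before" and "after" are free, so every pattern is obtained. By coherence, all twins are equivalent.

Next we connect $f$ to $f'$ by a chain of twins. Represent each color class of $B'$ by a set of integers, and put
$$p_i(x)=(1-i/m)f(x)+(i/m)f'(x),\qquad 0\le i\le m.$$
Here $m\ge2$ is so large that always $|p_{i+1}(x)-p_i(x)|<1/4$. If $x<y$ have the same color then $p_i(y)\ge p_i(x)+1$.

Attach $m-1$ new copies of $A$ to $B'$ along $f(C)$, with embeddings $f_1,\dots,f_{m-1}$ that agree with $f$ on $C$. For $x\notin C$, place $f_i(x)$ within $1/4$ of $p_i(x)$, using distinct non-integer positions. Let $f_0=f$ and $f_m=f'$.

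The estimates give the order condition for each pair $f_i,f_{i+1}$. The union of their ranges meets $B'$ and each new copy in a closed set, so it is closed. Hence $f_i$ and $f_{i+1}$ are twins, and $f\sim f'$. ∎

**Lemma 2.8 (Homogeneity Lemma).** *For every coherent relation there is a subtable $D$ of $A$ such that $e\sim e'$ if and only if $e$ and $e'$ agree on $D$.*

*Proof.* The table $A$ is sufficient, so by Lemma 2.5(3) there is a minimal sufficient subtable $D$. Suppose $e\sim e'$ in $\operatorname{Emb}(A,B)$.

Attach to $B$ a new copy of $A$ along $e(D)$, and another along $e'(D)$. This gives embeddings $u,u'$ that agree on $D$ with $e,e'$ respectively, and
$$\operatorname{ran}u\cap\operatorname{ran}u'=e(D)\cap e'(D).$$
Since $u\sim e\sim e'\sim u'$, Lemma 2.7 shows that $u^{-1}(\operatorname{ran}u')$ is sufficient. It is contained in $D$, so it equals $D$.

Therefore $e(D)\subseteq e'(D)$. The color classes are finite and both maps preserve their orders, so $e$ and $e'$ agree on $D$. ∎

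## 3 Block constructions

### 3.1 Definition of the construction

Fix pairwise disjoint tables $B_0,B_1,\dots$, called *blocks*, such that each embeds in the next and every table embeds in one of them. They exist because tables can be attached along their roots. Let $\Omega=\bigcup_nB_n$.

**Definition 3.1.** A set $Y\subseteq\Omega$ is *admissible* if each $Y\cap B_n$ is empty or a subtable. It is *large* if, in addition, every table embeds in $Y\cap B_n$ for infinitely many $n$.

We write $Y\subseteq^*Z$ if $Y-Z$ meets only finitely many blocks, and $Y_a$ for the set of elements of $Y$ of color $a$. The set $\operatorname{Emb}(A,Y)$ consists of the embeddings of $A$ into blocks with range in $Y$.

A *node* is a finite sequence $t=\langle e_0,\dots,e_{n-1}\rangle$ with $e_i\in\operatorname{Emb}(B_i,\Omega)$. Its length is $|t|$, and $t*e$ is its extension by $e$. A *tree* is a nonempty set of nodes closed under initial segments. A set $Y$ is a *path* of a tree if $Y=\bigcup_n\operatorname{ran}e_n$ for an infinite branch $\langle e_n\rangle$ whose ranges lie in distinct blocks. Every path is large.

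**Lemma 3.2.** *Let $X$ be large. Each of the following requirements is met by some large $Y\subseteq X$.*

1. *Given a table $A$ and $H\subseteq\operatorname{Emb}(A,\Omega)$: the set $\operatorname{Emb}(A,Y)$ is contained in $H$ or is disjoint from $H$.*
2. *Given a tree $T$: either $Y$ is a path of $T$, or some $t\in T$ has no extension $t*e\in T$ with $\operatorname{ran}e\subseteq Y$.*
3. *Given $r\not\le s$ and a monotone $f:\mathcal P(\Omega_s)\to\mathcal P(\Omega_r)$: either $f(Y_s)\cap Y_r=\emptyset$, or no large $Z\subseteq Y$ has $f(Z_s)\subseteq Y_r$.*

*Proof.* (1) By Theorem 2.3, $X$ contains a homogeneous copy of each $B_n$, and these copies can be taken in distinct blocks. Keep infinitely many that are homogeneous on the same side.

(2) If no large $Y\subseteq X$ satisfies the second alternative, every node of $T$ can be extended inside $X$ while avoiding any finitely many blocks. A path is then built by recursion.

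(3) Attach a second copy of $B_n$ to $B_n$ along $B_n^{[s]}$. Embed the resulting tables in distinct blocks of $X$. Let $Y$ be the union of the first copies and $Y'$ the union of the second. The natural isomorphism $Y\to Y'$ fixes $Y_s$ pointwise, and $Y_r\cap Y'_r=\emptyset$.

If $Y$ fails the second alternative, take a large $Z\subseteq Y$ with $f(Z_s)\subseteq Y_r$, and let $Z'$ be its image in $Y'$. Then $f(Z'_s)=f(Z_s)$ is disjoint from $Z'_r$. So $Z'$ satisfies the first alternative. ∎

**Lemma 3.3.** *Assume $\mathfrak p=\mathfrak c$. A $\subseteq^*$-decreasing sequence of large sets $\langle Y^\eta\mid\eta<\xi\rangle$, where $0<\xi<\mathfrak c$, has a large $\subseteq^*$-lower bound.*

*Proof.* Let $S_{\eta,m}$ consist of the pairs $(n,e)$ such that $n\ge m$, $e\in\operatorname{Emb}(B_n,Y^\eta)$, and $\operatorname{ran}e$ avoids the first $m$ blocks. These are fewer than $\mathfrak c$ subsets of a countable set, and their finite intersections are infinite. Take an infinite pseudointersection and thin it so that the ranges lie in distinct blocks. The union of these ranges is the required bound. ∎

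**Definition 3.4 (The Construction).** Assume $\mathfrak p=\mathfrak c$. List all requirements of Lemma 3.2 in order type $\mathfrak c$, using only continuous $f$ in (3). Start with $Y^0=\Omega$. Let $Y^{\xi+1}\subseteq Y^\xi$ meet the $\xi$th requirement, and use Lemma 3.3 at limit stages.

Let $\mathcal G$ be the family of admissible $Y$ with $Y^\xi\subseteq^*Y$ for some $\xi$. Let $\mathcal W_A$ be the filter on $\operatorname{Emb}(A,\Omega)$ generated by the sets $\operatorname{Emb}(A,Y)$, $Y\in\mathcal G$. Let $\mathcal U_r$ be the filter on $\Omega_r$ generated by the sets $Y_r$, $Y\in\mathcal G$. We identify $\mathcal U_r$ with $\mathcal W_{P_r}$.

### 3.2 Properties of the construction

The members of $\mathcal G$ are large. The family is closed under finite intersections and under deleting finitely many blocks. Each countable subfamily has a $\subseteq^*$-lower bound in $\mathcal G$, since $\mathfrak c$ has uncountable cofinality.

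**Lemma 3.5.**

1. *Each $\mathcal W_A$ is a P-point.*
2. *If $h:A\to B$ is an embedding, then $e\mapsto eh$ maps $\mathcal W_B$ to $\mathcal W_A$.*
3. *Suppose that $T$ is a tree and $\{e\mid t*e\in T\}\in\mathcal W_{B_{|t|}}$ for all $t\in T$. Then $T$ has a path in $\mathcal G$.*
4. *Each $\mathcal U_r$ is rapid.*

*Proof.* (1) Requirements (1) make $\mathcal W_A$ an ultrafilter. Each block contributes only finitely many embeddings. Hence $\mathcal W_A$ is nonprincipal, and lower bounds in $\mathcal G$ give pseudointersections.

(2) The map sends $\operatorname{Emb}(B,Y)$ into $\operatorname{Emb}(A,Y)$, so the image ultrafilter contains the generators of $\mathcal W_A$.

(3) No member of $\mathcal G$ satisfies the second alternative of requirement (2) for $T$.

(4) Identify $\Omega_r$ with $\omega$, and let $h$ be increasing. Let $m_n$ be the number of elements of color $r$ in $B_0\cup\dots\cup B_n$. Apply (3) to the tree requiring that all elements of color $r$ in $\operatorname{ran}e_n$ exceed $h(m_n)$. For a path $Y\in\mathcal G$, the enumeration of $Y_r$ dominates $h$. ∎

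**Lemma 3.6 (Embedding Lemma).**

1. *$\mathcal U_r\le_T\mathcal U_s$ if and only if $r\le s$.*
2. *$\mathcal U_{q\vee r}\equiv_T\mathcal U_q\times\mathcal U_r$.*
3. *$\mathcal W_A\equiv_T\mathcal U_{\operatorname{col}(A)}$.*

*Proof.* (1) If $r\le s$ then $\mathcal U_r$ is an image of $\mathcal U_s$, by Lemma 3.5(2).

Suppose that $r\not\le s$ and $\mathcal U_r\le_T\mathcal U_s$. Take $f$ from (F1), and take $Y\in\mathcal G$ meeting requirement (3) for $f$. The first alternative fails, because $f(Y_s)$ and $Y_r$ both belong to $\mathcal U_r$. The second fails too, because cofinality and monotonicity give $Z\in\mathcal G$ with $Z\subseteq Y$ and $f(Z_s)\subseteq Y_r$. This is a contradiction.

(2) One direction follows from (1). For the other, send $X\in\mathcal U_{q\vee r}$ to $(Y_q,Y_r)$, where $Y\in\mathcal G$ and $Y_{q\vee r}\subseteq X$. Suppose $Z\in\mathcal G$ satisfies $Z_q\subseteq Y_q$ and $Z_r\subseteq Y_r$. Since $Y$ is closed within each block that it meets, $Z_{q\vee r}\subseteq Y_{q\vee r}\subseteq X$. So the map is Tukey.

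(3) Let $A$ be defined over $K$, and let $F$ be the set of colors in $K$ that occur in $A$. For $a\in F$, the ultrafilter $\mathcal U_a$ is an image of $\mathcal W_A$. Hence $\prod_{a\in F}\mathcal U_a\le_T\mathcal W_A$.

Conversely, send $X\in\mathcal W_A$ to $\langle Y_a\mid a\in F\rangle$, where $Y\in\mathcal G$ and $\operatorname{Emb}(A,Y)\subseteq X$. Every element of $A$ is a projection of one with color in $F$. So if $Z_a\subseteq Y_a$ for all $a\in F$, then $\operatorname{Emb}(A,Z)\subseteq X$. This map is also Tukey. Now apply (2). ∎

**Lemma 3.7.** *Every nonprincipal image $g(\mathcal W_A)$ is isomorphic to $\mathcal W_D$ for some subtable $D$ of $A$.*

*Proof.* For $e,e'\in\operatorname{Emb}(A,B)$ put
$$e\sim e'\iff\{h\mid g(he)=g(he')\}\in\mathcal W_B.$$
This relation is coherent by Lemma 3.5(2). Let $D$ be given by Lemma 2.8.

Consider the tree of nodes $\langle h_0,h_1,\dots\rangle$ such that, for each $n$ below the length:

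- for $e,e'\in\operatorname{Emb}(A,B_n)$, we have $g(h_ne)=g(h_ne')$ exactly when $e,e'$ agree on $D$;
- no value $g(h_ne)$ equals a value $g(h_ie')$ with $i<n$.

Given $h_0,\dots,h_{n-1}$, these are finitely many conditions on $h_n$, and each holds on a set in $\mathcal W_{B_n}$. For the second condition, use Lemma 3.5(2) and the fact that no fiber of $g$ belongs to $\mathcal W_A$. So the tree has a path $Y\in\mathcal G$.

Two members of $\operatorname{Emb}(A,Y)$ now have the same $g$-value exactly when they agree on $D$. This includes members in different blocks, because $D$ contains the root. Thus $g(\mathcal W_A)$ is isomorphic to the image of $\mathcal W_A$ under restriction to $D$, which is $\mathcal W_D$. ∎

## 4 Initial segments below a P-point

### 4.1 Limits

The plan is to obtain every ultrafilter below $\mathcal U_1$ from principal ultrafilters by repeatedly taking limits along the $\mathcal W_A$. We first determine the effect of one such limit.

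**Lemma 4.1.** *Let $\mathcal V=\lim_{\mathcal W_A}\mathcal V_e$, where the $\mathcal V_e$ are ultrafilters on $\omega$. Either $\mathcal V$ is one of the $\mathcal V_e$, or $\mathcal V=\lim_{\mathcal W}\mathcal Q_n$, where:*

- *$\mathcal W\cong\mathcal W_D$ for some table $D$;*
- *each $\mathcal Q_n$ is one of the $\mathcal V_e$;*
- *there are pairwise disjoint sets $V_n\in\mathcal Q_n$.*

*Proof.* Suppose that $\mathcal V$ is none of the $\mathcal V_e$. Let $\mathcal W$ be the image of $\mathcal W_A$ under $e\mapsto\mathcal V_e$. It is an ultrafilter on the countable set $S$ of these ultrafilters, and it is nonprincipal. By Lemma 3.7 it is isomorphic to some $\mathcal W_D$, and so it is a P-point.

For each $\mathcal Q\in S$ choose $V_{\mathcal Q}\in\mathcal Q-\mathcal V$. The set $\{\mathcal Q'\in S\mid V_{\mathcal Q}\notin\mathcal Q'\}$ belongs to $\mathcal W$. Let $\{\mathcal Q_n\mid n<\omega\}\in\mathcal W$ be a pseudointersection of these sets, listed without repetitions.

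Each $V_{\mathcal Q_n}$ belongs to only finitely many $\mathcal Q_m$. Shrink it to a set $V_n'\in\mathcal Q_n$ that belongs to no other $\mathcal Q_m$, and put $V_n=V'_n-\bigcup_{m<n}V'_m$. ∎

Let $\mathcal C_1$ be the class of ultrafilters on $\omega$ that are principal, or are not P-points, or are isomorphic to some $\mathcal W_D$. Let $\mathcal C_2$ be the class of those that are principal or Tukey equivalent to some $\mathcal U_r$.

**Lemma 4.2 (Limit Lemma).** *The class $\mathcal C_1$ is closed under limits along every $\mathcal W_A$. If $L$ is finite, so is $\mathcal C_2$.*

*Proof.* We may assume the second case of Lemma 4.1. After restricting to a member of $\mathcal W$, either all $\mathcal Q_n$ are principal or none is. If all are, then $\mathcal V\cong\mathcal W_D$, which lies in both classes by Lemma 3.6(3).

Suppose that none is principal. No $V_n$ belongs to $\mathcal V$, but each member of $\mathcal V$ has infinite intersection with some $V_n$. Thus $\mathcal V$ is not a P-point, and $\mathcal V\in\mathcal C_1$.

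Now suppose also that $L$ is finite and that the $\mathcal Q_n$ lie in $\mathcal C_2$. Restricting once more, we may assume that $\mathcal Q_n\equiv_T\mathcal U_r$ for a fixed $r$. Put $q=\operatorname{col}(D)$, so that $\mathcal W\equiv_T\mathcal U_q$. We show that $\mathcal V\equiv_T\mathcal U_{q\vee r}$.

The map collapsing each $V_n$ to $n$ sends $\mathcal V$ to $\mathcal W$, so $\mathcal U_q\le_T\mathcal V$. Choose Tukey maps $\varphi_n:\mathcal U_r\to\mathcal Q_n$, and put
$$\varphi(X)=\bigcup_n(\varphi_n(X)\cap V_n)\in\mathcal V.$$
Suppose that the $\varphi$-images of a family have their intersection in $\mathcal V$. This intersection belongs to some $\mathcal Q_n$. The $\varphi_n$-images of the family are then bounded, and so the family is bounded. Hence $\mathcal U_r\le_T\mathcal V$, and Lemma 3.6(2) gives $\mathcal U_{q\vee r}\le_T\mathcal V$.

In the other direction, $(I,\langle X_n\rangle)\mapsto\bigcup_{n\in I}X_n$ is a monotone map from $\mathcal W\times\prod_n\mathcal Q_n$ onto a cofinal subset of $\mathcal V$. By (F2),
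$$\mathcal V\le_T\mathcal W\times\prod_n\mathcal Q_n\le_T(\mathcal U_{q\vee r})^\omega\le_T\mathcal U_{q\vee r}.\qquad∎$$

**Lemma 4.3.** *Every ultrafilter $\mathcal V\le_T\mathcal U_1$ on $\omega$ belongs to every class that contains the principal ultrafilters and is closed under limits along the $\mathcal W_A$.*

*Proof.* Take $f:\mathcal P(\Omega_1)\to\mathcal P(\omega)$ from (F1). For a node $t$, let $[t]$ be the set of elements of color $1$ in the ranges of its entries.

Give $t$ rank $0$ if $f([t])\ne\emptyset$. Otherwise its rank is the least ordinal $\alpha$, if one exists, such that
$$\{e\mid t*e\text{ has rank}<\alpha\}\in\mathcal W_{B_{|t|}}.$$

We claim that the empty node has a rank. If $t$ is unranked, then $t*e$ is unranked for $\mathcal W_{B_{|t|}}$-almost every $e$. So if the claim fails, Lemma 3.5(3) applies to the tree of nodes all of whose initial segments are unranked. Let $Y\in\mathcal G$ be a path of this tree. Then $f(Y_1)$ belongs to $\mathcal V$ and is nonempty. By continuity, $f([t])\neq\emptyset$ for some node $t$ on the corresponding branch, which is a contradiction.

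Define ultrafilters $\mathcal V_t$ by recursion on rank. At rank $0$, let $\mathcal V_t$ be principal at $\min f([t])$. At positive rank, let $\mathcal V_t$ be the limit of the $\mathcal V_{t*e}$ along $\mathcal W_{B_{|t|}}$, using only the $e$ for which $t*e$ has smaller rank. Each $\mathcal V_t$ lies in the given class.

Fix $Y\in\mathcal G$. By induction on rank, $f(Y_1)\in\mathcal V_t$ whenever the entries of $t$ have their ranges in $Y$. At rank $0$ this is monotonicity of $f$. At positive rank it holds because almost every $e$ has its range in $Y$. The sets $f(Y_1)$ generate $\mathcal V$, so $\mathcal V=\mathcal V_\emptyset$. ∎

### 4.2 The Theorem

**Theorem 4.4.** *Assume $\mathfrak p=\mathfrak c$. Let $L$ be a countable, bounded, locally finite lattice with the descending chain condition. There are rapid P-points $\mathcal U_r$, $r\in L$, such that:*

1. *$\mathcal U_r\le_T\mathcal U_s$ if and only if $r\le s$;*
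2. *every P-point Tukey reducible to $\mathcal U_1$ is Tukey equivalent to some $\mathcal U_r$;*
3. *if $L$ is finite, every nonprincipal ultrafilter Tukey reducible to $\mathcal U_1$ is Tukey equivalent to some $\mathcal U_r$.*

*In particular, every finite lattice is the initial Tukey structure of a rapid P-point.*

*Proof.* Use the ultrafilters of Definition 3.4. They are rapid P-points by Lemma 3.5, and (1) is Lemma 3.6(1).

By Lemmas 4.2 and 4.3, a P-point below $\mathcal U_1$ lies in $\mathcal C_1$. It is therefore isomorphic to some $\mathcal W_D$, and Lemma 3.6(3) gives (2). When $L$ is finite, the same lemmas put every ultrafilter below $\mathcal U_1$ in $\mathcal C_2$, which gives (3). ∎

### 4.3 The converse

**Proposition 4.5.** *If an initial Tukey structure is finite and each of its types contains a rapid P-point, then it is a lattice.*

*Proof.* Let $\mathcal U$ represent the top type and let $\mathcal V,\mathcal V'$ represent two types. Take all three to be rapid P-points on $\omega$. It suffices to find a join and a common lower bound for $\mathcal V$ and $\mathcal V'$.

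The Fubini product of $\mathcal V$ and $\mathcal V'$ has both as images. It is reducible to $\mathcal V\times(\mathcal V')^\omega$, and hence to $\mathcal V\times\mathcal V'$ by (F2). So it represents their join.

For the lower bound, take $f$ from (F1) for $\mathcal V\le_T\mathcal U$. There is $X\in\mathcal U$ such that $f(F)\notin\mathcal V$ for every finite $F\subseteq X$, since otherwise $\mathcal V$ would have a countable base. As $\mathcal V$ is a P-point, some $V\in\mathcal V$ has finite intersection with each of these sets $f(F)$.

Choose $0=k_0<k_1<\cdots$ so that $V\cap f(X\cap k_n)\subseteq k_{n+1}$, and so that $f(Y)\cap k_n$ depends only on $Y\cap k_{n+1}$. The latter is possible by uniform continuity. Arrange the same for $\mathcal V'$ with the same sequence. Let $\rho$ collapse each interval $[k_n,k_{n+1})$ to $n$.

If $Y\subseteq X$, $n\ge1$ and $V\cap f(Y)$ meets $[k_n,k_{n+1})$, then $Y$ meets $[k_{n-1},k_{n+2})$. Consequently
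$$(R-1)\cup R\cup(R+1)\in\rho(\mathcal V)\quad\text{for every }R\in\rho(\mathcal U).$$
So $\rho(\mathcal V)$ is a shift of $\rho(\mathcal U)$ by $-1$, $0$ or $1$. The same holds for $\rho(\mathcal V')$. Thus the nonprincipal ultrafilter $\rho(\mathcal U)$ is a common lower bound. ∎

**Corollary 4.6.** *Assume $\mathfrak p=\mathfrak c$.*

1. *A finite partial order is an initial Tukey structure consisting of types of rapid P-points if and only if it is a lattice.*
2. *The $\forall\exists\forall$-theory of the Tukey order of nonprincipal ultrafilters on $\omega$ is undecidable.*

*Proof.* Part (1) combines Theorem 4.4 and Proposition 4.5.

For (2), consider the $\exists\forall$-sentences in the language $\{\le\}$ that hold in every initial Tukey structure. They include the valid ones, and by Theorem 4.4 they all hold in every finite lattice. No set of $\exists\forall$-sentences with these two properties is decidable [10]. That a given $\exists\forall$-sentence holds below every element is expressed by a $\forall\exists\forall$-sentence. ∎
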